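\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dap}{\overline{D}^{+}_{\mathrm{ap}}}
\newcommand{\D}{\mathcal D}
\newcommand{\Ind}{\mathcal I}

\title{Denjoy totalization beyond the hyperarithmetic hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\Pi^1_1$ bounds known for the Denjoy integral fail for two
classical variants of the problem of primitives, and we find the bounds that
replace them. For the approximately continuous Denjoy integral of Ridder and
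Kubota, the role of $\omega_1^{CK}$ is taken by the least $\Pi_4$-reflecting
ordinal $\kappa$: the lengths of the totalizations of computable functions have
supremum $\kappa$, the integrals of these functions are exactly the reals in
$L_\kappa$, and integrability is $\Sigma_1$-complete over $L_\kappa$.
Furthermore, although a continuous function is determined up to a constant by
an everywhere finite approximate Dini derivate, no transfinite induction with
Borel steps recovers it. The inverse operation is definable by $\Sigma^0_3$
games, but is not measurable with respect to Kolmogorov's $R$-sets, the sets
definable by $\Delta^0_3$ games.
\end{abstract}

\maketitle

An everywhere differentiable function on $I=[0,1]$ is determined up to a
constant by its derivative, and Denjoy totalization finds it in countably many
steps. The complexity of this process is governed by $\omega_1^{CK}$. Ajtai
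showed that the primitive is hyperarithmetic in any code for the derivative.
Dougherty and Kechris \cite{dk}, whose paper contains Ajtai's result, showed
that no Borel set decides the sign of the integral, and that the integrals of
computable derivatives are exactly the hyperarithmetic reals. Answering
questions of Walsh \cite{walsh}, Westrick \cite{westrick} proved that the
Denjoy integrable functions form a $\Pi^1_1$-complete subset of the space
$M(I)$ of measurable functions. She also extended Ajtai's theorem to these
functions and computed the Borel classes of the levels of the Denjoy rank.

Totalization was meant to invert generalized derivatives as well. In its wide
form \cite{denjoy} it recovers a continuous function from an everywhere finite
Dini derivate, or from an everywhere finite approximate derivative (see
\cite[Chapters VII--IX]{saks}). This raises two general questions. When a
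classical integral is given by a totalization, must it obey the hyperarithmetic
bounds above? And when a classical derivative determines its primitive, must
there be a totalization at all? We show that both answers are negative.

For the first question we consider the approximately continuous Denjoy
integral, or $AD$-integral, of Ridder \cite{ridder} and Kubota \cite{kubota}.
It is defined like the wide Denjoy integral, except that the primitive is only
required to be approximately continuous. It extends both that integral and
Burkill's approximate Perron integral; see \cite{sarkhel,sworowski}. Its
totalization is measured by the rank $|\cdot|_{AC}$ of \cite{westrick}. For
$Y\in2^\omega$, let $\kappa^Y$ be the least ordinal which is $\Pi_4$-reflecting
relative to $Y$.

\begin{theorem}\label{thm:1}
Let $Y\in 2^\omega$ and $\kappa=\kappa^Y$.
\begin{enumerate}
\item The ranks $|F|_{AC}$ of the $AD$-primitives of $Y$-computable functions
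in $M(I)$ form a cofinal subset of $\kappa$.
\item A real number is the $AD$-integral over $I$ of a $Y$-computable function
if and only if it belongs to $L_\kappa[Y]$.
\item The set of $Y$-indices of $AD$-integrable functions is $\Sigma_1$ over
$L_\kappa[Y]$, and every subset of $\omega$ which is $\Sigma_1$ over
$L_\kappa[Y]$ has a $Y$-computable many-one reduction to it.
\end{enumerate}
In particular, the set of $AD$-integrable functions is not $\mathbf\Pi^1_1$,
and does not belong to the $\sigma$-algebra generated by the analytic sets.
\end{theorem}

Thus Kleene's $\kO$ is the binary expansion of the integral of a computable
function, and the totalization of a computable function can run past the first
recursively inaccessible and recursively Mahlo ordinals.

For the second question we combine Denjoy's two generalizations of the
derivative. Let $\Dap F$ be the upper right approximate derivate of $F$. Let
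$\D$ be the set of $f\in M(I)$ such that $f=\Dap F$ a.e.\ for some continuous
$F$ with $\Dap F$ finite at every point of $[0,1)$. Such an $F$ is unique up to
a constant, so we may write $\int f=F(1)-F(0)$.

To say that no totalization computes $\int f$, we need a general notion of
totalization. Given a Borel map $\Phi:M(I)\times2^\omega\to2^\omega$ and an
input $f$, start with $X=\emptyset$ and repeatedly replace $X$ by
$X\cup\Phi(f,X)$, taking unions at limits, until a final set $X_\infty(f)$ is
reached. A set of the form $\{f:(f,X_\infty(f))\in A\}$, with $A$ Borel, is
\emph{decided by a totalization}. Neither monotonicity nor a bound on the
length is required. Denjoy's processes and the $AD$-integral have this form,
with $X$ recording the rational intervals treated so far and rational bounds
for the integrals over them. Below, $\Game$ is the game quantifier.

\begin{theorem}\label{thm:2}
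\
\begin{enumerate}
\item No set decided by a totalization separates $\{f\in\D:\int f=1\}$ from
$\{f\in\D:\int f=0\}$. Neither does any $R$-set of Kolmogorov.
\item For each real $q$, the set $\{f\in\D:\int f<q\}$ is the intersection of
$\D$ with a $\Game\mathbf\Sigma^0_3$ set.
\end{enumerate}
\end{theorem}

Burgess \cite{burgess} proved that the $R$-sets are the
$\Game\mathbf\Delta^0_3$ sets, so in part (2) the class $\mathbf\Sigma^0_3$
cannot be lowered to $\mathbf\Delta^0_3$. For ordinary derivatives the
corresponding classes in \cite{dk} are the coanalytic and the Borel sets, which
arise from open and clopen games.

Two of our tools come from the work already mentioned. Coding a limit of truth
values by a sequence of integrals is an idea of \cite{dk}. Copying functions
into small intervals along a tree is the standard way to raise the Denjoy rank,
and is used in \cite{walsh,westrick}. The new point is that our trees are
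ill-founded and the functions are integrable nevertheless. The trees carry out
the stage comparison (cf.\ \cite{moschovakis}) of a non-monotone induction.
Non-monotone induction has also been connected with analysis in the different
setting of higher-type realizers for covering theorems; see \cite{normann}.

In Section \ref{sec:prelim} we review inductive definitions, including the
theorem of Richter and Aczel that relates them to reflection, and we define the
two integrals. In Section \ref{sec:hard} we code $\Pi^0_3$ inductions into the
$AD$-integral. In Section \ref{sec:desc} we prove the matching upper bound and
deduce Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section
\ref{sec:dini}, and Section \ref{sec:questions} lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify subsets of $\omega$ with elements of $2^\omega$, and real numbers
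with their cuts. Lebesgue measure is denoted $\mu$. As in \cite{westrick}, the
metric on $M(I)$ is $d(f,g)=\int_I\min(1,|f-g|)$. A function $f$ is
$Y$-computable if $Y$ computes a sequence of rational step functions $f_n$ with
$d(f,f_n)\le2^{-n}$. An index for such a sequence is a $Y$-index of $f$.

Intervals are closed and non-degenerate unless written otherwise. The
\emph{increment} of $F$ on $[a,b]$ is $F(b)-F(a)$. If $E$ is a closed subset of
an interval $J$ containing both endpoints, its \emph{gaps} are the components
of $J\setminus E$, and $F_E$ is the function which agrees with $F$ on $E$ and
is affine on the closure of each gap. Recall that $F$ is absolutely continuous
($AC$) on $E$ if and only if $F_E$ is $AC$ on $J$.

A measurable function $F$ on $J$ is \emph{approximately continuous} if for all
$x\in J$ and $\eps>0$, the set $\{y\in J:|F(y)-F(x)|>\eps\}$ has density zero
at $x$. This property is preserved by finite sums and uniform limits.

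\subsection{Inductive definitions}

An \emph{operator} is any map $\Phi:2^\omega\to2^\omega$. Its \emph{stages} are
$X_0=\emptyset$ and $X_{\alpha+1}=X_\alpha\cup\Phi(X_\alpha)$, with unions at
limits. The final stage is $X_\infty$, and the \emph{closure ordinal} is the
least $\alpha$ with $X_\alpha=X_\infty$. We call $\Phi$ a $\Pi^0_3(Y)$ operator
if the relation $n\in\Phi(X)$ is $\Pi^0_3(Y)$.

An ordinal $\kappa>\omega$ is \emph{$\Pi_4$-reflecting relative to $Y$} if
every $\Pi_4$ sentence with parameters which holds in $(L_\kappa[Y],\in,Y)$
holds in $(L_\lambda[Y],\in,Y)$ for some $\lambda<\kappa$. Such a $\kappa$ is
$Y$-admissible. Admissibility is expressed by a $\Pi_3$ sentence, so $\lambda$
can be taken $Y$-admissible and above any given ordinal less than $\kappa$. We
use these facts and the following theorem from \cite{ra}, relativized to an
oracle.

\begin{theorem}[Richter and Aczel \cite{ra}]\label{thm:ra}
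The supremum of the closure ordinals of $\Pi^0_3(Y)$ operators is $\kappa^Y$. A
subset of $\omega$ is $\Sigma_1$ over $L_{\kappa^Y}[Y]$, with parameters, if
and only if it has a $Y$-computable many-one reduction to the final stage of a
$\Pi^0_3(Y)$ operator.
\end{theorem}

Both of our constructions use a form of stage comparison based on the
lexicographic order $<$ of $2^\omega$. This order extends proper inclusion, so
the stages of an operator are well-ordered by it. A \emph{threshold} is a
finite subset of $\omega$, or a symbol $\top$ placed above all of $2^\omega$.
Every basic clopen set has the form $[p,q)$ for thresholds $p<q$. Each set
$\{X:X\ge p\}$ is clopen and closed upward under inclusion.

A \emph{pair} is a pair $(s,t)$ of finite sets with $\emptyset<s\le t$. For a
threshold $p>\emptyset$, its \emph{$p$-successor} is the pair $(\min(p,s),s)$.
Now fix $\Phi$. Call $(s,t)$ \emph{proper} if $s\le X_\infty$. Since the stages
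converge at limit ordinals, there is then a unique ordinal $o(s)$ with
$X_{o(s)}<s\le X_{o(s)+1}$. The \emph{value} $v(s,t)$ is $1$ if some stage lies
in $[s,t)$, and $0$ otherwise. Let
$$S_t=\{X: X\cup\Phi(X)<t\}.$$
The complement of $S_t$ is a positive Boolean combination of conditions
$n\in X\cup\Phi(X)$. So if $\Phi$ is $\Pi^0_3(Y)$, then $S_t$ is uniformly
$\Sigma^0_3(Y)$.

\begin{lemma}\label{lem:pairs}
Let $(s,t)$ be a proper pair.
\begin{enumerate}
\item $v(s,t)=1$ if and only if $X_{o(s)}\in S_t$.
\item The $p$-successor of $(s,t)$ is proper, and has value $1$ if and only if
$X_{o(s)}\ge p$.
\item In an infinite sequence of pairs, each a successor of the one before,
only finitely many terms have value $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts hold because $X_{o(s)}$ is the last stage below $s$ and
$X_{o(s)+1}$ is the first stage not below $s$. In part (3), the terms after the
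first have the form $(s_{n+1},s_n)$. Infinitely many terms of value $1$ would
give an infinite descending sequence of stages.
\end{proof}

\subsection{Approximately continuous totalization}

\begin{definition}
A function $F$ on an interval $J$ is an \emph{$AD$-primitive} of $f$ if $F$ is
approximately continuous, $J$ is a countable union of closed sets on each of
which $F$ is $AC$, and the approximate derivative $F'_{\mathrm{ap}}$ equals $f$
a.e. The \emph{$AD$-integral} of $f$ is then the increment of $F$.
\end{definition}

The next lemma is the usual category argument. It shows in particular that
$AD$-primitives are unique up to a constant.

\begin{lemma}\label{lem:const}
Suppose that $J$ is a countable union of closed sets on each of which $K$ is
$AC$, and that $K'_{\mathrm{ap}}=0$ a.e. Suppose also that each $x\in J$ is a
limit, from each side available in $J$, of points $y$ with $K(y)\to K(x)$. Then
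$K$ is constant.
\end{lemma}
\begin{proof}
Let $Q$ be the closed set of points at which $K$ is not locally constant. By
the last hypothesis, $K$ is constant on the closure of each component of
$J\setminus Q$. If $Q\ne\emptyset$, the Baire category theorem gives an
interval $J'$, whose interior relative to $J$ meets $Q$, such that $K$ is $AC$
on $Q\cap J'$. Then $K$ is $AC$ on $J'$ with derivative zero a.e. So it is
constant there, a contradiction.
\end{proof}

\begin{prop}\label{prop:step}
Let $F$ be an $AD$-primitive of $f$ on $J$, and let $E\subseteq J$ be closed
and contain the endpoints. Put $B=F-F_E$ on $J$ and $B=0$ elsewhere. Then $F$
is $AC$ on $E$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $\int_E|f|+\sum_{(c,d)}|F(d)-F(c)|<\infty$, the sum being over the
gaps of $E$.
\item[(b)] For all $\eps>0$ and $x\in E$, there are $r,r'\in(0,\eps)$ such that
the averages of $\min(1,|B|)$ over $[x,x+r]$ and over $[x-r',x]$ are less than
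$\eps$.
\end{enumerate}
In that case $F_E$ is an indefinite Lebesgue integral of the function $f_E$
which equals $f$ on $E$ and $(F(d)-F(c))/(d-c)$ on each gap $(c,d)$.
\end{prop}
\begin{proof}
If $F$ is $AC$ on $E$, then $F_E$ is $AC$ with derivative $f_E$ a.e. This gives
(a) and the last sentence. Also $B$ is approximately continuous and vanishes on
$E$, which gives (b).

Conversely, by (a) we may let $A$ be an indefinite Lebesgue integral of $f_E$.
Put $K=F_E-A=(F-A)-B$. This function is constant on the closure of each gap and
agrees with $F-A$ on $E$, so it satisfies the first two hypotheses of Lemma
\ref{lem:const}. The third is clear in the gaps, and on $E$ it follows from (b)
and the approximate continuity of $F-A$. So $K$ is constant and $F_E$ is $AC$.
\end{proof}

For an $AD$-primitive $F$ on $J$, let $P^0_F=J$. Obtain $P^{\alpha+1}_F$ from
$P^\alpha_F$ by removing the relative interior of each interval $J'\subseteq J$
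such that $F$ is $AC$ on $P^\alpha_F\cap J'$, and intersect at limits. By the
Baire category theorem some $P^\alpha_F$ is empty, and $|F|_{AC}$ is the least
such $\alpha$. By induction, $P^\alpha_{F\uhr J'}\subseteq P^\alpha_F$ whenever
$J'\subseteq J$.

Conditions (a) and (b) refer only to $f$ and to the restrictions of $F$ to the
gaps, each up to a constant, since the values at the ends of a gap are
approximate limits. So once $F$ is known up to constants on the components of
$J\setminus P^\alpha_F$, Proposition \ref{prop:step} identifies
$P^{\alpha+1}_F$ and recovers $F$ on the components of its complement. This is
the totalization of $f$, and $|F|_{AC}$ is its length.

\subsection{Approximate Dini derivates}

For $x\in[0,1)$, the derivate $\Dap F(x)$ is the infimum of the $c$ such that
$\{y>x:F(y)-F(x)>c(y-x)\}$ has right density zero at $x$. We write $D^+$ for
the ordinary upper right Dini derivate. If $\Dap F(x)$ is finite, then
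\begin{equation}\label{eq:sum}
\Dap G(x)\le\Dap F(x)+D^+(G-F)(x).
\end{equation}
For a function $K$, let $K_c(x)=K(x)+cx$.

\begin{lemma}\label{lem:fall}
Let $K\in C(I)$ with $D^+K\ge0$ a.e. Suppose $c>0$, $a<b\le e$, and
$K_c(a)>\max_{[b,e]}K_c$. Then there is $x\in(a,b)$ such that
$D^+K(x)=-\infty$ and $K_c(y)<K_c(x)$ for all $y\in(x,e]$.
\end{lemma}
\begin{proof}
The function $m(x)=\max_{[x,e]}K_c$ is continuous and non-increasing, with
$m(a)>m(b)$. It is locally constant off the closed set $C=\{m=K_c\}$. This set
is null, because $D^+K\le-c$ on $C\setminus\{e\}$. A non-constant singular
monotone function has an infinite derivative somewhere, so $m'(x)=-\infty$ for
some $x\in(a,b)$. Then $x\in C$, and $K_c(y)\le m(y)<m(x)=K_c(x)$ for
$y\in(x,e]$. Both conclusions follow.
\end{proof}

Suppose $F,G\in C(I)$ have everywhere finite derivates $\Dap$ which agree a.e.
By (\ref{eq:sum}), $D^+(G-F)$ is non-negative a.e.\ and is never $-\infty$. By
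the lemma, $G-F$ is non-decreasing, and by symmetry it is constant. This
justifies the notation $\int f$ for $f\in\D$.

\section{Hardness for the approximately continuous integral}\label{sec:hard}

In this section we compute, from a pair $(s,t)$, a function whose integral is
$v(s,t)$. By Lemma \ref{lem:pairs}, this value is a $\Sigma^0_3$ fact about the
values of the successors of $(s,t)$. We arrange copies of the functions for the
successors so that approximate continuity forces the correct integral. The
recursion is ill-founded, but each infinite branch eventually meets only pairs
of value $0$. We keep the intervals for such pairs at a common height, so that
the primitive is constant on the closed sets which they generate.

\begin{definition}
A \emph{pattern} is a countable family of non-overlapping rational intervals in
$(0,1)$, called \emph{slots}, of total length at most $1/2$. Each slot carries
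a threshold and a rational coefficient. The family must be \emph{thin}: on each
side of each point, either one slot contains a one-sided neighborhood of the
point, or the union of the slots has one-sided density zero.

Given $X\in2^\omega$, a slot with threshold $p$ is \emph{on} if $X\ge p$, and
\emph{off} otherwise. A \emph{profile} of the pattern at $X$ is an
approximately continuous $g:I\to[-1,1]$ with $g(0)=0$ such that
\begin{enumerate}
\item[(P1)] $g$ is affine on each slot, with increment equal to the coefficient
if the slot is on, and to $0$ if it is off;
\item[(P2)] the set of points interior to no slot is a countable union of
closed sets, on each of which $g$ is constant.
\end{enumerate}
The profile is \emph{grounded} if it vanishes on the closure of the union of
the slots that are off.
\end{definition}

Thinness gives the following \emph{gluing principle}. If for each slot $H$ the
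function $u_H$ is approximately continuous and vanishes off the interior of
$H$, then $\sum_Hu_H$ is approximately continuous. Indeed, on a given side of a
point $x$, either the sum agrees with a single $u_H$ at and near $x$, or it
vanishes at $x$ and off a set of density zero.

\begin{lemma}\label{lem:pattern}
For each $\Sigma^0_3(Y)$ set $S\subseteq2^\omega$ there is a pattern with
coefficients $\pm1/2$ and the following properties.
\begin{enumerate}
\item At each $X$ it has a profile $g$ with $g(1)=1_S(X)$, which is grounded if
$X\notin S$.
\item Each finite set is the threshold of infinitely many \emph{twins}, that
is, couples of adjacent slots with the same length, threshold and coefficient.
\item Uniformly in an index for $S$, the oracle $Y$ enumerates the pattern and,
given $\eps$, finds finitely many slots such that the others have total length
less than $\eps$.
\end{enumerate}
\end{lemma}
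\begin{proof}
We work with coefficients $\pm1$ until the last step.

\textbf{Open sets.} Let $O$ be $\Sigma^0_1(Y)$. Enumerate it as a disjoint
union of basic clopen sets $[p_k,q_k)$, where $k$ ranges over the steps at
which a set is enumerated. Recursively choose disjoint rational intervals
$N_k\subseteq(0,1)$ so that $N_k$ is to the left of $N_l$ whenever $p_k>p_l$.
At the center of $N_k$ put two adjacent slots of total length $2^{-k-2}|N_k|$.
The left one has threshold $q_k$ and coefficient $-1$. The right one has
threshold $p_k$ and coefficient $1$. If $x\notin N_k$, these two slots occupy
at most the fraction $2^{-k}$ of any interval with endpoint $x$. So the family
is thin.

Given $X$, let $g_k$ be the continuous function which is zero to the left of
these two slots, obeys (P1) on them, and is constant to their right. That
constant is $1$ if $X\in[p_k,q_k)$, which happens for at most one $k$, and then
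$0\le g_k\le1$. Every other $g_k$ takes values in $[-1,0]$ and is supported on
its two slots. The gluing principle, applied with each couple of slots merged,
shows that $g=\sum_kg_k$ is approximately continuous. Apart from the countably
many centers of the $N_k$, two closed sets suffice for (P2). So $g$ is a
profile, and $g(1)=1_O(X)$. The thresholds are non-increasing from left to
right, so all the slots that are off precede all the slots that are on. Hence
$g$ is grounded, whether or not $X\in O$.

\textbf{Limits.} Suppose patterns $\Pi_n$ have profiles $g_n$ at $X$, and the
numbers $g_n(1)\in\{0,1\}$ converge. Divide $[1-2^{-n},1-2^{-n-1}]$ into three
parts, the two outer ones each of relative length $2^{-n-2}$. Put an affine
copy of $\Pi_n$ in the left part. Put its mirror image, with coefficients
negated, in the right part. Let $g$ be the copy of $g_n$ on the left part, the
constant $g_n(1)$ on the middle part, and the mirror image of $g_n$ on the
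right part. Set $g(1)=\lim_ng_n(1)$. The outer parts have density zero at $1$,
so we obtain a pattern with profile $g$. If every $g_n$ is grounded and
$g(1)=0$, then $g$ is grounded.

\textbf{The set $S$.} Write $S=\bigcup_iG_i$ as an increasing union, where
$G_i=\bigcap_jO_{ij}$ is a decreasing intersection of uniformly
$\Sigma^0_1(Y)$ sets. We take $O_{i0}=2^\omega$, enumerated as the $2^i$ basic
clopen sets of length $i$. Apply the limit construction in $j$, and then in
$i$. The resulting profile ends at $1_S(X)$. If $X\notin S$, all of these
limits are $0$, so the profile is grounded. Finally, bisect every slot, giving
each half the same threshold and half the coefficient. Then (2) holds by the
choice of the $O_{i0}$, and (3) follows from the explicit bounds on lengths.
\end{proof}

\begin{prop}\label{prop:hard}
From an index for a $\Pi^0_3(Y)$ operator and a pair $(s,t)$, the oracle $Y$
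computes a function $f\in M(I)$ with the following property. If the pair is
proper, then $f$ has an $AD$-primitive $F$ such that $F(0)=0$, $F(1)=v(s,t)$,
$\|F\|_\infty\le5$ and $|F|_{AC}>o(s)$.
\end{prop}
\begin{proof}
Let $\Pi_t$ be the pattern for $S_t$, and fix its profiles as in Lemma
\ref{lem:pattern}. We define a tree of intervals, called \emph{cells}. Each
cell $J$ has a weight $w(J)$, and is either a leaf or is labelled by a pair.
The root $I$ has weight $1$ and is labelled by the given pair. If $J$ has label
$(s,t)$, its children are the slots of $\Pi_t$, copied affinely into $J$. The
weight of a child is $w(J)$ times its coefficient. A child with threshold
$\emptyset$ is a leaf, and a child with threshold $p>\emptyset$ is labelled by
the $p$-successor of $(s,t)$.

Let $f=w(J)/|J|$ on the interior of each leaf $J$, and $f=0$ elsewhere. The
cells of depth $n$ have total length at most $2^{-n}$. Together with Lemma
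\ref{lem:pattern}(3), this shows that $f$ is uniformly $Y$-computable.

Now assume that the given pair is proper. Let $v(J)$ be the value of the label
of $J$, or $1$ if $J$ is a leaf. We define functions $F_n$ so that $F_n$ is
affine with increment $w(J)v(J)$ on each cell $J$ of depth $n$. Let
$F_0(x)=v(I)x$. To obtain $F_{n+1}$, replace $F_n$ on each labelled cell $J$ of
depth $n$ by
$$F_n(\min J)+w(J)g_J.$$
Here, if $J$ has label $(s,t)$, then $g_J$ is the profile of $\Pi_t$ at
$X_{o(s)}$, copied to $J$. By Lemma \ref{lem:pairs}(1) the values at the
endpoints of $J$ do not change. By Lemma \ref{lem:pairs}(2) and (P1), the
increments on the children are as required. The function $F_{n+1}-F_n$ is
bounded by $2^{1-n}$, and it is approximately continuous by $n$ uses of the
gluing principle. So $F=\lim_nF_n$ is approximately continuous, and has the
stated bound and endpoint values.

Next we cover $I$ by countably many closed sets on which $F$ is $AC$. On each
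leaf, $F$ is affine with slope $f$. If $J$ is a labelled cell of depth $n$,
then $F=F_{n+1}$ at the points of $J$ interior to no child. By (P2), these
points are covered by countably many closed sets on which $F$ is constant.
Every remaining point lies in all the cells of an infinite branch. By Lemma
\ref{lem:pairs}(3), these cells eventually have value $0$.

So fix a cell $J$ of depth $m$ with $v(J)=0$. For $n\ge m$, consider the
descendants $H$ of $J$ of depth $n$ such that every cell from $J$ to $H$,
inclusive, has value $0$. Let $A_n$ be the closure of their union. We claim
that $F_n=F_m(\min J)$ on $A_n$. This is clear for $n=m$. Let
$x\in A_{n+1}\subseteq A_n$. If $x$ is interior to no labelled cell of depth
$n$, then $F_{n+1}(x)=F_n(x)$. Otherwise $x$ is interior to such a cell $H$,
which must be one of the cells defining $A_n$. Then $F_n$ is constant on $H$,
the profile $g_H$ is grounded, and $x$ is in the closure of the union of the
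slots of $H$ that are off. So again $F_{n+1}(x)=F_n(x)$, proving the claim.
Therefore $F$ is constant on the closed set $\bigcap_nA_n$. As $J$ varies,
these sets cover the remaining points.

Almost every point outside the leaves is a density point of one of our closed
sets on which $F$ is constant, and there $F'_{\mathrm{ap}}=0$. Thus $F$ is an
$AD$-primitive of $f$.

For the rank, we show by induction on $\beta$ that
$P^\beta_{F\uhr J}\ne\emptyset$ whenever $J$ has label $(s,t)$ and
$\beta\le o(s)$. The case $\beta=0$ is trivial, and limits follow by
compactness. Suppose $\beta+1\le o(s)$. Choose a finite set $p$ with
$X_\beta<p\le X_{\beta+1}$. Then $p<s$, $o(p)=\beta$ and $v(p,s)=1$. The cell
$J$ has infinitely many twins $H,H'$ with label $(p,s)$. On $H'$ the function
$F$ is a translate of $F\uhr H$, shifted in height by $\pm w(J)/2$. By
induction, $P^\beta_{F\uhr J}$ contains two points of $H\cup H'$ at distance
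$|H|$, at which the values of $F$ differ by $|w(J)|/2$. So the restriction of
$F$ to $P^\beta_{F\uhr J}$ is discontinuous at any accumulation point of these
twins. Such a point belongs to $P^{\beta+1}_{F\uhr J}$.
\end{proof}

\begin{cor}\label{cor:pairs}
Let $A_0,A_1\subseteq\omega$ be disjoint and $\Sigma_1$ over
$L_{\kappa^Y}[Y]$. There is a $Y$-computable sequence $f_n\in M(I)$ such that
whenever $n\in A_i$, the function $f_n$ has an $AD$-primitive $F$ with
$F(0)=0$, $F(1)=i$ and $\|F\|_\infty\le5$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:ra} applied to $A_0\oplus A_1$, there are a $\Pi^0_3(Y)$
operator $\Phi$ and $Y$-computable functions $h_i$ such that $n\in A_i$ if and
only if $h_i(n)\in X_\infty$. Let $\Phi_n$ run a copy of $\Phi$ on the numbers
$2,3,\dots$. Let it also output $0$ when the copy contains $h_0(n)$ or
$h_1(n)$, and output $1$ when the copy contains $h_0(n)$. The interval
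$[\{0\},\{0,1\})$ consists of the sets containing $0$ but not $1$. So if
$n\in A_i$, the pair $(\{0\},\{0,1\})$ is proper for $\Phi_n$ and has value
$i$. Apply Proposition \ref{prop:hard}.
\end{proof}

\section{Descriptive results for the approximately continuous integral}
\label{sec:desc}

We now show that the totalization of a $Y$-computable function ends before
$\kappa^Y$. The reason is that the test in Proposition \ref{prop:step} can be
written as a $\Pi_4$ sentence.

A \emph{certificate} for $f$ on a rational interval $J$ is a real coding closed
sets $E_n$ which cover $J$, and absolutely continuous functions $G_n$ on $J$,
such that $G_n'=f$ a.e.\ on $E_n$ and the functions $G_n\uhr E_n$ are
restrictions of a single approximately continuous function. That function is
then an $AD$-primitive of $f$, and every $AD$-primitive has a certificate. Each
requirement is arithmetical apart from a universal quantifier over points of
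$J$, so being a certificate is $\Pi^1_1$ relative to a code for $f$. Hence it
is uniformly $\Sigma_1$ over admissible sets containing the reals involved.
Certificates can be restricted to rational subintervals, and finitely many can
be joined, by arithmetical operations.

\begin{prop}\label{prop:upper}
Let $f$ be $Y$-computable with $AD$-primitive $F$, and let $\kappa=\kappa^Y$.
Then $L_\kappa[Y]$ contains a certificate for $f$ on $I$, and
$|F|_{AC}<\kappa$.
\end{prop}
\begin{proof}
Let $\lambda$ range over $Y$-admissible ordinals above $\omega$. Let
$U_\lambda$ be the union of the interiors, relative to $I$, of the rational
intervals which have a certificate in $L_\lambda[Y]$. By compactness, every
rational interval contained in $U_\lambda$ has a certificate in
$L_\lambda[Y]$. So we must show that $U_\kappa=I$.

Suppose not. By the Baire category theorem there is a rational interval $J$,
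whose relative interior meets $I\setminus U_\kappa$, such that $F$ is $AC$ on
$J\setminus U_\kappa$. Let $E_\lambda$ consist of $J\setminus U_\lambda$ and
the endpoints of $J$. Then $F$ is $AC$ on $E_\kappa$. Choose an integer $N$
which bounds the quantity in Proposition \ref{prop:step}(a) for $E=E_\kappa$.
Let $\Theta(\lambda)$ be the statement that for $E=E_\lambda$, this quantity is
at most $N$ and (b) holds. Then $\Theta(\kappa)$ is true.

We claim that $\Theta(\lambda)$ is expressed over $L_\lambda[Y]$ by a $\Pi_4$
sentence which does not depend on $\lambda$. Let $Z$ be the set of $\Sigma_1$
sentences true in $(L_\lambda[Y],\in,Y)$. All of the following computations are
uniform in $\lambda$. The oracle $Z$ computes $Y$, and it decides which
rational intervals $[a,b]$ are contained in $J\setminus E_\lambda$. For each of
these it computes $(F-F(a))1_{[a,b]}\in M(I)$, because every certificate on
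$[a,b]$ describes $F$ up to a constant. It also enumerates the gaps of
$E_\lambda$ without repetition and computes their endpoints.

Let $(c,d)$ be a gap and let $a\in(c,d)$ be rational. By approximate
continuity, $\arctan(F(d)-F(a))$ is the limit as $r\to0$ of the averages of
$\arctan(F-F(a))$ over $[d-r,d]$. For rational $r$ these averages are
$Z$-computable. So the jump $Z'$ computes $F(d)-F(a)$, and likewise
$F(c)-F(a)$. Since $Z'$ also computes $\mu(E_\lambda)$, it computes
$1_{E_\lambda}$ and $B=F-F_{E_\lambda}$ as elements of $M(I)$.

It follows that the bound $N$ in (a) is a $\Pi^0_1(Z')$ condition. For rational
$\eps$, the set of $x$ having $r$ and $r'$ as in (b) is effectively open
relative to $Z'$, and $E_\lambda$ is effectively closed. By compactness, (b) is
$\Pi^0_2(Z')$. So $\Theta(\lambda)$ is $\Pi^0_3(Z)$, and can be written
$$\forall i\,\exists j\,\forall\rho\in2^{<\omega}\,
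(\rho\prec Z\rightarrow R(i,j,\rho))$$
with $R$ computable. Over $L_\lambda[Y]$, the relation $\rho\prec Z$ is the
conjunction of a $\Sigma_1$ formula and a $\Pi_1$ formula. The implication is
therefore $\Pi_2$, and the claim follows.

By reflection, $\Theta(\lambda)$ holds for some $Y$-admissible
$\lambda<\kappa$. By Proposition \ref{prop:step}, $F$ is $AC$ on $E_\lambda$,
and $F_{E_\lambda}-F(\min J)$ is arithmetical in the corresponding $Z$, which
belongs to $L_\kappa[Y]$. The least certificates in $L_\lambda[Y]$ for the
rational intervals inside the gaps form a sequence definable over
$L_\lambda[Y]$. The constants needed to match them with $F-F(\min J)$ are also
arithmetical in $Z$. Together these data give a certificate on $J$ in
$L_\kappa[Y]$. So the relative interior of $J$ is contained in $U_\kappa$, a
contradiction.

Now let $C\in L_\kappa[Y]$ be a certificate on $I$. Starting with $Q^0=I$, at
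each step remove the relative interiors of the rational intervals $J$ such that
$Q^\alpha\cap J$ is contained in one of the closed sets of $C$. This is a
monotone induction on the set of rational intervals disjoint from $Q^\alpha$,
arithmetical in $C$. So it stops by stage $\omega_1^C<\kappa$, and by the Baire
category theorem it stops at the empty set. Since
$P^\alpha_F\subseteq Q^\alpha$ for all $\alpha$, we have $|F|_{AC}<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
(1) The ranks are below $\kappa$ by Proposition \ref{prop:upper}. Given
$\gamma<\kappa$, Theorem \ref{thm:ra} provides a $\Pi^0_3(Y)$ operator with
$X_\gamma\ne X_{\gamma+1}$. Choose a finite $s$ with $o(s)=\gamma$, and apply
Proposition \ref{prop:hard} to $(s,s)$.

(2) The integral is arithmetical in a certificate, so it lies in
$L_\kappa[Y]$. Conversely, a real in $L_\kappa[Y]$ has the form
$m+\sum_{n\in A}2^{-n-1}$, with $m$ an integer and $A\in L_\kappa[Y]$. Apply
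Corollary \ref{cor:pairs} to $A_1=A$ and $A_0=\omega\setminus A$, and copy
$f_n$ to $[1-2^{-n},1-2^{-n-1}]$. The primitives of the copies join to form an
$AD$-primitive, which is continuous at $1$ because of the uniform bound. Add
the constant $m$ to the integrand.

(3) Let $W$ be the index set. It is $\Sigma_1$ by Proposition
\ref{prop:upper}. Let $C\subseteq\omega$ be any $\Sigma_1$ set. Let $\sigma(n)$
and $\rho(e)$ be the least levels of $L_\kappa[Y]$ which contain witnesses to
$n\in C$ and to $e\in W$, with value $\kappa$ if there is no witness. If
$\rho(e)<\sigma(n)$, put $\langle n,e\rangle$ in $A_1$ when the function with
index $e$ has integral $0$, and in $A_0$ when it does not. If
$\sigma(n)\le\rho(e)$ and $\sigma(n)<\kappa$, put $\langle n,e\rangle$ in
$A_0$. These are disjoint $\Sigma_1$ sets. By Corollary \ref{cor:pairs} and the
recursion theorem, there is a $Y$-computable map $n\mapsto e(n)$ such that
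$e(n)$ is a $Y$-index of $f_{\langle n,e(n)\rangle}$. If
$\rho(e(n))<\sigma(n)$, the integral of this function would be zero exactly
when it is nonzero. So $\sigma(n)\le\rho(e(n))$. Hence $e(n)\in W$ implies
$n\in C$. Conversely, if $n\in C$ then $\langle n,e(n)\rangle\in A_0$, so
$e(n)\in W$.

Finally, suppose the integrable functions belonged to the $\sigma$-algebra
generated by the analytic sets. Then for some $Y$, the set $W$ would be
hyperarithmetic in $\kO^Y$. So $(W\oplus Y)'$ would belong to $L_\kappa[Y]$,
and by (3) it would be computable from $W\oplus Y$, which is impossible.
\end{proof}

\section{Approximate Dini derivates}\label{sec:dini}

\subsection{Hardness}

We will code every set in the following class.

\begin{definition}
Let $\Ind$ be the least class of subsets of finite powers $\mathcal Y$ of
$2^\omega$ which contains the clopen sets, is closed under complements,
countable unions and continuous preimages, and has the following property.
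Suppose $A,A_0,A_1,\ldots\subseteq\mathcal Y\times2^\omega$ are in $\Ind$, and
$X_\infty(Y)$ is the final stage of the operator
$\Phi_Y(X)=\{n:(Y,X)\in A_n\}$. Then $\{Y:(Y,X_\infty(Y))\in A\}$ is in $\Ind$.
\end{definition}

The class $\Ind$ contains the $R$-sets. To see this, recall (see
\cite{burgess}) that each upward closed $N\subseteq2^\omega$ defines a set
operation $\langle A_n\rangle\mapsto\{Y:\{n:Y\in A_n\}\in N\}$. The $R$-sets
are generated from the Borel sets by the operations obtained from countable
union by duality, composition and the $R$-transform. The $R$-transform of $N$
sends $\langle A_\sigma\rangle_{\sigma\in\omega^{<\omega}}$ to the set of $Y$
such that the empty string is not in the least fixed point of
$$X\mapsto\{\sigma:Y\notin A_\sigma\text{ or }
\{n:\sigma^\smallfrown n\notin X\}\notin N\}.$$
So if $\Ind$ is closed under an operation, it is closed under its
$R$-transform.

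We first express the members of $\Ind$ by systems of linear equations on trees.

\begin{definition}
A \emph{scheme} on $\mathcal Y$ is a finitely branching tree in which each leaf
is labelled by a continuous function $\mathcal Y\to\mathbb Z$, and each other
node has a \emph{priority} in $\omega$. On each infinite branch, some priority
must occur infinitely often. The scheme \emph{represents}
$g:\mathcal Y\to\mathbb Z$ if there are bounded functions
$u_\tau:\mathcal Y\to\mathbb Z$, one for each node $\tau$, such that
\begin{enumerate}
\item $u_\tau=g$ at the root, and $u_\tau$ is the label at each leaf;
\item if $\tau$ is not a leaf, $u_\tau$ is the sum of the functions at its
children;
\item for each $Y$, each $k$ and each infinite branch, only finitely many nodes
$\tau$ on the branch have priority $k$ and $u_\tau(Y)\ne0$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:scheme}
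If $A\in\Ind$, then $1_A$ is represented by a scheme.
\end{prop}
\begin{proof}
Continuous functions are represented by single leaves. The representable
functions are clearly closed under sums, continuous substitutions, and
multiplication by continuous integer-valued functions. They are also closed
under products. To represent $gh$, replace each leaf of a scheme for $g$, with
label $\varphi$, by a scheme for $\varphi h$, and multiply the functions at the
old nodes by $h$.

Suppose $g$ is bounded and is the pointwise limit of representable functions
$g_n$. Put $g_{-1}=0$. Take an infinite path $\tau_0,\tau_1,\dots$ of nodes of
priority $0$, and attach to $\tau_n$ a scheme for $g_n-g_{n-1}$. The choice
$u_{\tau_n}=g-g_{n-1}$ shows that this represents $g$. So the sets with
representable characteristic functions are closed under complements, countable
unions and continuous preimages.

It remains to treat an induction, where $A,A_0,A_1,\dots$ have representable
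characteristic functions. Let $\Psi_Y$ run a copy of $\Phi_Y$ on the numbers
$2,3,\dots$. When the set $X$ in this copy satisfies $\Phi_Y(X)\subseteq X$,
let $\Psi_Y$ output $0$, and let it also output $1$ if $(Y,X)\notin A$. For
every $Y$ the pair $(\{0\},\{0,1\})$ is proper for $\Psi_Y$, and its value is
$1$ exactly when $(Y,X_\infty(Y))\in A$. From now on, stages, values and the
sets $S_t$ refer to $\Psi_Y$.

By the closure properties already shown, for each finite $t$ there is a scheme
$T_t$ on $\mathcal Y\times2^\omega$ which represents $1_{S_t}(X)$ as a function
of $(Y,X)$. The label of each leaf of $T_t$ can be written as a finite sum
$\sum_p\varphi_p(Y)1_{X\ge p}$, over finite sets $p$ including $\emptyset$,
with each $\varphi_p$ continuous and integer-valued.

For a pair $(s,t)$ with $s\le\{0\}$, a continuous
$\varphi:\mathcal Y\to\mathbb Z$ and $d\in\omega$, define a scheme
$T(s,t,\varphi,d)$ on $\mathcal Y$ by unfolding the following rule. The root
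has priority $0$. Its only child is the root of a copy of $T_t$ with all
priorities raised by $d+1$. Each former leaf of $T_t$ gets priority $d+1$, and
gets one child for each term of its label. The child for $p=\emptyset$ is a
leaf labelled $\varphi\varphi_p$. The child for $p>\emptyset$ is the root of
$T(\min(p,s),s,\varphi\varphi_p,d+1)$.

Assign the function $\varphi(Y)v(s,t)$ to the root, and
$\varphi(Y)u_\tau(Y,X_{o(s)})$ to the copy of each node $\tau\in T_t$. These
functions are bounded, and they satisfy the equations by Lemma
\ref{lem:pairs}(1) and (2). An infinite branch which eventually stays in one
copy of some $T_t$ inherits the required properties from $T_t$. Any other
infinite branch passes through infinitely many roots. It then meets priority
$0$ infinitely often, but by Lemma \ref{lem:pairs}(3) only finitely often with
a nonzero value. It meets each other priority only finitely often, because $d$
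increases. So $T(\{0\},\{0,1\},1,0)$ is the desired scheme.
\end{proof}

Next we turn a scheme into a continuous function. The upper approximate
derivate ignores points where the function is low, so we make the function low
on most of each interval. What remains visible is one plateau for each node,
whose relative length is set by the priority.

\begin{prop}\label{prop:realize}
If $A\subseteq2^\omega$ is in $\Ind$, there is a continuous map $Y\mapsto f_Y$
from $2^\omega$ to $M(I)$ such that $f_Y\in\D$ and $\int f_Y=1_A(Y)$ for all
$Y$.
\end{prop}
\begin{proof}
Fix a scheme representing $1_A$. We define a tree of cells, independent of $Y$.
Each cell $J$ carries a node of the scheme and a weight $w(J)>0$. The cell $I$
carries the root and has weight $1$. Suppose $J$ has depth $n$, and its node
has priority $k$ and children $\tau_1,\dots,\tau_m$. Put $\delta_n=2^{-n-3}$,
and choose $N$ so large that
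\begin{equation}\label{eq:small}
\frac{w(J)}{N}\sum_{i\le m}\|u_{\tau_i}\|_\infty\le2^{-n}|J|.
\end{equation}
Divide the left half of $J$ into $mN$ parts of equal length $\ell$. The
children of $J$ are the initial segments of these parts of length
$h=\delta_n\ell$. They carry $\tau_1,\dots,\tau_m$ in cyclic order, each with
weight $w(J)/N$. The \emph{plateau} of $J$ is its final segment of length
$2^{-k-2}|J|$. Divide each of the $mN$ remaining intervals into a left
\emph{wall}, a \emph{floor} and a right wall, where the walls have length
$\delta_nh$.

Fix $Y$. For a cell $J$ with node $\tau$, let $V(J)=w(J)u_\tau(Y)$. At depth
$n$ we have $|V(J)|\le2^{1-n}$. Let $F_0(x)=V(I)x$. Obtain $F_{n+1}$ by
changing $F_n$ on each non-leaf cell $J$ of depth $n$, as follows. The new
function is continuous, keeps its value at $\min J$, and is affine on each
piece of $J$. Its increment is $V(H)$ on each child $H$, is $-10\cdot2^{-n}$ on
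left walls and $10\cdot2^{-n}$ on right walls, and is $0$ on the floors and the
plateau. Each cycle of $m$ children contributes $V(J)/N$, so the increment on
$J$ is still $V(J)$. By (\ref{eq:small}), at every endpoint $y$ of a child,
\begin{equation}\label{eq:rim}
|F_{n+1}(y)-F_n(\min J)|\le|V(J)|+2^{-n}|J|\le3\cdot2^{-n}.
\end{equation}
Hence $\|F_{n+1}-F_n\|_\infty\le15\cdot2^{-n}$. So $F=\lim_nF_n$ is continuous,
with increment $1_A(Y)$ on $I$.

If $x\in[0,1)$ does not lie in all the cells of an infinite branch, then $F$ is
affine on a right neighborhood of $x$, so $\Dap F(x)$ is finite. Suppose
instead that $x\in\bigcap_nJ_n$, where $J_0,J_1,\dots$ is a branch. We show
that $\Dap F(x)=0$. Note that $x$ is in the left half of every $J_n$. Summing
(\ref{eq:rim}) along the branch and using $|V(J_{j+1})|\le2^{-j}|J_j|$, we get
\begin{equation}\label{eq:point}
|F(x)-F(\min J_n)|\le|V(J_n)|+4\cdot2^{-n}|J_n|\le6\cdot2^{-n}.
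\end{equation}
Every $y>x$ lies, for some $n$, in a piece of $J_n$ to the right of $J_{n+1}$.
There are four kinds of such pieces.

\textbf{Floors.} On a floor of $J_n$ we have
$F\le F(\min J_n)-7\cdot2^{-n}<F(x)$, by (\ref{eq:rim}) and (\ref{eq:point}).
So the difference quotients at $x$ are negative there.

\textbf{Walls and children.} Let $Z_n$ be the union of the walls and children
of $J_n$ to the right of $J_{n+1}$, and let $\ell$ and $h$ refer to $J_n$. The
first and last of these walls have length $\delta_nh$ and are at distance at
least $h/2$ from $x$. The rest of $Z_n$ consists of the later children with
their adjoining walls. These form intervals of length at most $2\delta_n\ell$,
the $j$th of which is at distance at least $j\ell/2$ from $x$. Therefore
$\mu(Z_n\cap(x,x+r))\le8\delta_nr$ for all $r$. Each $Z_n$ has positive
distance from $x$, and $\sum_n\delta_n<\infty$. So $\bigcup_nZ_n$ has density
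zero at $x$.

\textbf{Plateaus with $V(J_n)\ne0$.} Along these $n$, if there are infinitely
many, the priorities tend to infinity. So the relative lengths of the plateaus
tend to zero. The plateau of $J_n$ meets $(x,x+r)$ only if $|J_n|\le4r$, and
the lengths of those $J_n$ sum to at most $8r$. So these plateaus also have
density zero at $x$.

\textbf{Plateaus with $V(J_n)=0$.} Here $F(y)=F(\min J_n)$ and
$y-x\ge|J_n|/4$. By (\ref{eq:point}), the difference quotients are at most
$16\cdot2^{-n}$ in absolute value.

These four cases give $\Dap F(x)\le0$. On the other hand, some priority $k$
occurs infinitely often on the branch, and all but finitely many of its
occurrences have $V(J_n)=0$. Each of the corresponding plateaus occupies at
least the fraction $2^{-k-2}$ of $[x,\max J_n]$. So they have positive upper
density at $x$, and $\Dap F(x)\ge0$.

Thus $f_Y=\Dap F$ belongs to $\D$. The cells of depth $n$ have total length at
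most $2^{-n}$, and outside them $f_Y$ is a step function which is locally
constant in $Y$. So $Y\mapsto f_Y$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(1)]
Let $S\subseteq M(I)$ be decided by a totalization, or be an $R$-set. In both
cases the preimage of $S$ under any Borel map $2^\omega\to M(I)$ is in $\Ind$.
Suppose $S$ contains every $f\in\D$ with $\int f=1$ and no $f\in\D$ with
$\int f=0$.

The continuous maps $2^\omega\to M(I)$ form a Polish space. So there is a Borel
map $U:2^\omega\times2^\omega\to M(I)$ whose sections $U(Z,\cdot)$ include all
of them. The set $A=\{Y:U(Y,Y)\notin S\}$ is in $\Ind$. Choose $Z$ so that
$U(Z,\cdot)$ is the map given for $A$ by Proposition \ref{prop:realize}. Then
$$Z\in A\iff\textstyle\int U(Z,Z)=1\iff U(Z,Z)\in S\iff Z\notin A,$$
a contradiction.
\end{proof}

The obstruction does not come from ignoring null sets. The derivate $f_Y$ is
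the limit at every point of a sequence of rational step functions depending
continuously on $Y$. The same proof applies to a totalization which receives
such a sequence as its input.

\subsection{Descriptive complexity}

A set $S\subseteq M(I)$ is $\Game\mathbf\Sigma^0_3$ if there is a
$\mathbf\Sigma^0_3$ set $P\subseteq M(I)\times\omega^\omega$ such that $f\in S$
exactly when player I has a winning strategy in the game on $\omega$ with
payoff set $P_f$. In our game, player I proposes a primitive, and player II
looks for a point where its derivate is $-\infty$.

\begin{proof}[Proof of Theorem \ref{thm:2}(2)]
The map $(G,x)\mapsto\Dap G(x)$ is Borel, so
$$\{(f,G)\in M(I)\times C(I):\Dap G=f\text{ a.e.\ and }G(1)-G(0)<q\}$$
is a nonempty Borel set. Write it as the range of a continuous map
$z\mapsto(f_z,G_z)$ on $\omega^\omega$.

In the game for $f$, player I plays the digits of some $z$. At each turn,
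player II either passes or plays a rational interval in $[0,1)$. Her intervals
must be nested, and the $n$th must have length less than $2^{-n}$. An illegal
move counts as a pass. Player I wins if $f_z=f$, and either II plays only
finitely many intervals or their common point $x$ satisfies
$\Dap G_z(x)>-\infty$. This last condition says that there is an $m$ such that
for all $k$ there is an $r<1/k$ with
$$\mu\{y\in(x,x+r)\cap I:G_z(y)-G_z(x)>-m(y-x)\}>r/m.$$
The displayed inequality is open in $(G_z,x)$, so the payoff set is
$\mathbf\Sigma^0_3$.

Let $f\in\D$ have primitive $F$. If $\int f<q$, player I wins by playing a $z$
with $(f_z,G_z)=(f,F)$. Suppose $\int f\ge q$. We give a winning strategy for
player II. She may assume that $f_z=f$, since otherwise she wins. Put
$K=G_z-F$. Then $K(1)<K(0)$, and $D^+K\ge0$ a.e.\ by (\ref{eq:sum}). Any open
condition which $K$ satisfies is guaranteed by finitely many digits of $z$, so
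she can pass until it is confirmed.

First she finds rationals $c_0>0$ and $0=a_0<b_0<e_0=1$ such that
\begin{equation}\label{eq:drop}
K_{c_n}(a_n)>\max_{[b_n,e_n]}K_{c_n}
\end{equation}
holds for $n=0$. Put $c_n=c_0+n$. Given (\ref{eq:drop}) for $n$, she finds
rationals $a_n<a_{n+1}<b_{n+1}<e_{n+1}<b_n$ with $e_{n+1}-a_{n+1}<2^{-n-1}$,
such that (\ref{eq:drop}) holds for $n+1$ and
\begin{equation}\label{eq:above}
\min_{[a_{n+1},b_{n+1}]}K_{c_n}>\max_{[e_{n+1},e_n]}K_{c_n}.
\end{equation}
Then she plays $[a_{n+1},b_{n+1}]$. To see that such rationals exist, take
$y\in(a_n,b_n)$ as in Lemma \ref{lem:fall}. Since $D^+K(y)=-\infty$, we can
choose $e_{n+1}>y$ close to $y$ with $K_{c_{n+1}}<K_{c_{n+1}}(y)$ on
$(y,e_{n+1}]$. Now choose $b_{n+1}>y$, and then $a_{n+1}<y$, sufficiently close
to $y$.

Let $x$ be the common point of her intervals. By (\ref{eq:above}), the
difference quotients of $K$ at $x$ are less than $-c_n$ on $[e_{n+1},e_n]$.
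Since $e_n$ decreases to $x$, we have $D^+K(x)=-\infty$. By (\ref{eq:sum}),
$\Dap G_z(x)=-\infty$, so she wins.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem \ref{thm:2} locates the inverse of $\Dap$ in the hierarchy of game
quantifiers, but it does not identify the values on computable inputs, as
Theorem \ref{thm:1}(2) does for the $AD$-integral.

\begin{question}
Which reals have the form $\int f$ for a computable $f\in\D$? Does every real
whose cut is both $\Game\Sigma^0_3$ and $\Game\Pi^0_3$ occur?
\end{question}

The proof of Proposition \ref{prop:upper} applies the Baire category theorem to
the closed sets in the definition of an $AD$-primitive. Wider integrals, in
which these sets need not be closed, have also been studied; see
\cite{sworowski}.

\begin{question}
What replaces $\kappa^Y$ for these integrals? Does any classical integral
correspond to $\Pi_3$-reflection, or to $\Pi_n$-reflection for some $n>4$?
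\end{question}

Finally, the level-by-level analysis of \cite{westrick} has not been carried
out in the present setting.

\begin{question}
For a fixed countable $\alpha$, how complex is the set of $f\in M(I)$ which
have an $AD$-primitive of rank at most $\alpha$, and what is the Baire class of
the integral on this set?
\end{question}

\end{document}
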